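\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{{\mathbb R}{P}}
\newcommand{\CP}{{\mathbb C}{P}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Stiefel-Whitney classes and corank one maps]
{Stiefel-Whitney classes and corank one maps: a proof by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kalm\'ar and Terpai found relations among the Stiefel-Whitney classes of the
source manifold of a Morin map. We give a short proof of their theorem, based on the
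Whitney product formula and excision. The proof applies to every corank one map
and needs no assumption of genericity, orientability or parity.
\end{abstract}

\maketitle

\section{Introduction}

Let $f \co M^n \to Q^{n-k}$ be a smooth map, where $n > k \geq 0$, and let
$\Si \subset M$ be the closed set where $df$ fails to be surjective.
We say that $f$ is a {\it corank $1$ map} if $\rank df = n-k-1$ at every point of $\Si$.
Morin maps, whose singular points are all of Boardman type $\Si^{k+1,1,\ldots,1,0}$,
have this property by definition. In particular so do fold maps and cusp maps.

Kalm\'ar and Terpai \cite[Theorems~1.1 and 3.1]{KT} proved that if $f$ is a Morin map,
$k$ is odd and the manifolds are orientable, then a product of Stiefel-Whitney classes of $M$
of high enough degrees is determined by its degree and the number of its factors.
For $Q = \R^{n-k}$ their factors have degree at least $k+3$, or at least $k+2$ if $f$ is a fold map.
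The aim of this paper is to give an elementary proof of their theorem.
For Euclidean targets the argument yields

\begin{thm}\label{intro}
If $M^n$ has a corank $1$ map into $\R^{n-k}$, then
$$
\prod_{j=1}^m w_{r_j}(TM) = \prod_{j=1}^m w_{s_j}(TM)
$$
whenever all the $r_j$ and $s_j$ are at least $k+1$ and $\sum_j r_j = \sum_j s_j$.
\end{thm}

General targets are treated in Theorem~\ref{main}. The idea is the following.
The classes $w_r$ in question vanish away from $\Si$, so they lift to classes
$\bar w_r \in H^r(M, M-\Si)$. Near $\Si$ they satisfy $w_{r+1} = b\,w_r$, where $b$ is the first
Stiefel-Whitney class of the cokernel of $df$. By excision the products $\bar w_r w_{s+1}$ and
$w_{r+1} \bar w_s$ can be computed near $\Si$, and there both are equal to $\bar w_r\, b\, \bar w_s$.
Hence $w_r w_{s+1} = w_{r+1} w_s$, and the theorem follows.

The earlier work closest to ours is the following.
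\begin{itemize}
\item
The proof in \cite{KT} first replaces the Morin map by a cusp map, using a theorem of
Sadykov \cite{Sad}. It then blows up $M$ along $\Si$, perturbs the resulting map with the help
of Morse-Bott local models, determines $w(T\Si)$, and applies the blowup formula of Geiges and
Pasquotto \cite{GePa}. We need none of these steps. We do keep one idea of that
computation, namely that raising the index of $w_r$ amounts to multiplying by $b$.
\item
Pragacz \cite{Pr} described the polynomials in Chern classes which are universally supported on a
degeneracy locus. For the corank $2$ locus they include the Schur determinants
$c_{r+1}c_s - c_r c_{s+1}$, $r,s \geq k+1$, of the difference bundle. Such polynomials form the
{\it avoiding ideal} of Feh\'er and Rim\'anyi \cite{FR}, whose mod $2$ version was applied to fold
and Morin maps in \cite{Te, FM}. The mod $2$ analogue of Pragacz's theorem gives
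another route to Theorem~\ref{main}, including the improved bound, so our
contribution is the proof rather than the statement. That route requires Gysin formulas for Grassmann
bundles or the equivariant cohomology of a space of matrices. We work on $M$ itself and use
no auxiliary space, Thom isomorphism or Gysin map.
\item
When the cokernel of $df$ is trivial over $\Si$, adding it to $TM$ gives an epimorphism
$TM \oplus \varepsilon^1 \to f^*TQ$, see \cite{An, Sa} and \cite[Proposition~3.7]{KT}.
Lemma~\ref{split} is the same construction for an arbitrary cokernel line bundle, carried out only near $\Si$.
\item
Lifting classes to relative cohomology before multiplying them, as we do in Lemma~\ref{exchange},
is the device by which cup length is classically shown to bound the Lusternik-Schnirelmann category.
\end{itemize}

In \S2 we state two lemmas, and in \S3 the main theorem and its consequences.
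The proofs are given in \S4 and \S5, respectively.

\subsection*{Conventions}

Manifolds and maps between them are smooth. Cohomology is singular cohomology with
$\Z_2$ coefficients, and $\varepsilon^1$ is the trivial line bundle.
Statements of \cite{KT} are quoted and numbered as in the arXiv version.

\section{Covering the source manifold by two open sets}

The first lemma contains all that we use about the map.

\begin{lem}\label{split}
Let $f \co M^n \to Q^{n-k}$ be a corank $1$ map. Then there are an open covering $M = U \cup V$
and a line bundle $\la$ over $U$ such that
$$
TM|_V \cong \zeta \oplus f^*TQ|_V
\qquad \text{and} \qquad
TM|_U \oplus \la \cong \xi \oplus f^*TQ|_U
$$
for some vector bundles $\zeta$ of rank $k$ and $\xi$ of rank $k+1$.
\end{lem}

The second lemma concerns cup products in an arbitrary space.

\begin{lem}\label{exchange}
Let $X = U \cup V$ be an open covering of a topological space. Suppose that
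$x, y, x', y' \in H^*(X)$ and $b \in H^*(U)$ satisfy
$$
x|_V = y|_V = 0, \qquad x'|_U = b \cdot x|_U, \qquad y'|_U = b \cdot y|_U.
$$
Then $xy' = x'y$.
\end{lem}

\begin{rem}
The class $b$ need not extend to $X$. Clearly $xy' - x'y$ vanishes on $U$ and on $V$, but
such a class may in general be nonzero on $X$. This is why the proof passes through relative cohomology.
\end{rem}

\section{Stiefel-Whitney classes of the source manifold}

The two lemmas give the following relations.

\begin{thm}\label{main}
Let $n > k \geq 0$ and let $f \co M^n \to Q^{n-k}$ be a corank $1$ map. Suppose that
$K \geq 0$ and $w_i(TQ) = 0$ for all $i > K$. Then
$$
w_{r_1}(TM) \cdots w_{r_m}(TM) = w_{s_1}(TM) \cdots w_{s_m}(TM)
$$
for all $m \geq 1$ and all $r_j, s_j \geq k+1+K$ with $\sum_{j=1}^m r_j = \sum_{j=1}^m s_j$.
\end{thm}

Theorem~\ref{intro} is the case $Q = \R^{n-k}$, $K=0$.

\begin{rem}
Theorem~3.1 of \cite{KT} is the special case where $k$ is odd, $M$ and $Q$ are orientable, and either
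$f$ is a Morin map and $r_j, s_j \geq k+3+K$, or $f$ is a fold map and $r_j, s_j \geq k+2+K$.
The variants in \cite[Remark~3.2]{KT}, for cusp maps of non-orientable manifolds and
for fold maps with even $k$, are special cases too.
\end{rem}

For the difference bundle no condition on $Q$ is needed.

\begin{prop}\label{virtual}
For any corank $1$ map $f \co M^n \to Q^{n-k}$, a product of classes $w_r(TM - f^*TQ)$ with
$r \geq k+1$ depends only on its degree and the number of its factors.
\end{prop}

For closed $M$, evaluation on $[M]$ gives the relations among characteristic numbers in the last assertion of
\cite[Proposition~5.10(3)]{KT}. There they are proved by a separate cobordism argument, and then
combined with the Dold relations to restrict the cobordism class of $M$.

For projective spaces we obtain the following, which contains \cite[Theorem~1.2]{KT}.

\begin{cor}\label{proj}
Let $n = 2^d + c$ and $0 \leq k < c < 2^d - 2$. Then $\RP^n$ has no corank $1$ map into $\R^{n-k}$.
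\end{cor}

Finally, the bound given by the argument is sharp.

\begin{prop}\label{sharp}
For every odd $k$, Theorem~\ref{intro} becomes false if $k+1$ is replaced by $k$,
even for closed orientable $M$.
\end{prop}

\section{Extending the cokernel and applying excision}

\begin{proof}[Proof of Lemma~\ref{split}]
Let $V = M - \Si$ and choose Riemannian metrics on $M$ and $Q$. Over $\Si$ the spaces
$(\im df)^{\perp}$ are lines in $f^*TQ$, and we first extend them to a neighborhood of $\Si$.
The endomorphism $A = df \circ (df)^*$ of $f^*TQ$ is symmetric and positive semidefinite, with kernel
$(\im df)^{\perp}$. Let $U$ be the set of points where the smallest eigenvalue of $A$ is simple, and let $\la$
be the corresponding eigenline. The eigenvalues of a symmetric matrix vary continuously, and so does the
eigenline of a simple eigenvalue. Thus $U$ is open and $\la$ is a line subbundle of $f^*TQ|_U$.
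Since $f$ is a corank $1$ map, $\Si \subset U$ and $\la = (\im df)^{\perp}$ over $\Si$.

Now $df \co TM|_V \to f^*TQ|_V$ is surjective, and so is
$$
TM|_U \oplus \la \to f^*TQ|_U, \qquad (v,t) \mapsto df(v) + t.
$$
Indeed, over $\Si$ the line $\la$ complements $\im df$, and elsewhere $df$ is already onto.
Let $\zeta$ and $\xi$ be the kernels of these two maps. They have ranks $k$ and $k+1$, and
the lemma follows since epimorphisms of vector bundles split.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exchange}]
As $x$ and $y$ vanish on $V$, they are the images of some classes $\bar x, \bar y \in H^*(X,V)$.
By excision \cite[\S3.1]{Ha}, the restriction
$$
e \co H^*(X,V) \to H^*(U, U \cap V)
$$
is an isomorphism. In $H^*(U, U \cap V)$ we have
$$
e(\bar x \, y') = e(\bar x) \cdot b \cdot y|_U = e(\bar x) \cdot b \cdot e(\bar y)
= x|_U \cdot b \cdot e(\bar y) = e(x' \, \bar y).
$$
The two outer equalities hold by assumption. The three middle terms are represented by the same
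relative cocycle, because cocycles representing $e(\bar x)$ and $e(\bar y)$ also represent
$x|_U$ and $y|_U$. Hence $\bar x \, y' = x' \, \bar y$ in $H^*(X,V)$, and passing to $H^*(X)$ gives $xy' = x'y$.
\end{proof}

\section{Computing products of Stiefel-Whitney classes}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $w = w(TM)$ and $l = k+1+K$. Take $U$, $V$ and $\la$ from Lemma~\ref{split} and let
$b = w_1(\la) \in H^1(U)$. The Whitney product formula \cite[\S4]{MiSta} gives
\begin{equation}\label{whitney}
w|_V = w(\zeta) \cdot w(f^*TQ)|_V, \qquad (1+b) \cdot w|_U = w(\xi) \cdot w(f^*TQ)|_U.
\end{equation}
The right hand sides vanish in degrees greater than $l-1$ and $l$, respectively. Therefore
$$
w_r|_V = 0 \quad \text{and} \quad w_{r+1}|_U = b \cdot w_r|_U \qquad \text{for all } r \geq l.
$$
By Lemma~\ref{exchange} with $(x, y, x', y') = (w_r, w_s, w_{r+1}, w_{s+1})$,
$$
w_r w_{s+1} = w_{r+1} w_s \qquad \text{for all } r, s \geq l.
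$$
So in a product of classes with indices at least $l$, we may lower by one any index exceeding $l$
while raising another index by one. Lowering the first $m-1$ indices to $l$ and raising the last one, we get
$$
w_{r_1} \cdots w_{r_m} = w_l^{m-1} \, w_{r_1 + \cdots + r_m - (m-1)l}.
$$
The same formula holds for the $s_j$, and the right hand sides agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{virtual}]
Divide both equations in \eqref{whitney} by $w(f^*TQ)$. The rest of the above proof then applies
with $w = w(TM - f^*TQ)$ and $l = k+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{proj}]
We test the same relation as \cite[Proposition~5.4]{KT}. In $H^*(\RP^n) = \Z_2[x]/(x^{n+1})$ we have
$$
w(T\RP^n) = (1+x)^{n+1} = (1+x)^{c+1}(1 + x^{2^d}).
$$
Since $c+2 < 2^d$, it follows that $w_{c+1} = x^{c+1}$, $w_{c+2} = 0$ and $2c+2 < n$.
Thus $w_{c+1}^2 \neq 0 = w_c w_{c+2}$. As $c \geq k+1$, Theorem~\ref{intro} rules out a corank $1$ map.
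\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $k+1 = 2h$ and $M = (\CP^2)^h$, so that $n = 2k+2$. The linear maps $\R^n \to \R^{n-k}$ of rank
$n-k-i$ form a submanifold of codimension $i(k+i)$, which exceeds $n$ for $i \geq 2$. By Thom
transversality, a generic map $M \to \R^{n-k}$ is therefore a corank $1$ map.
Let $x_i \in H^2(M)$ be the generator coming from the $i$-th factor. Then
$w(TM) = \prod_i (1 + x_i + x_i^2)$, hence $w(TM)^2 = \prod_i (1 + x_i^2)$ and
$w_{k+1}^2 = x_1^2 \cdots x_h^2 \neq 0$. But $w_k w_{k+2} = 0$, because $M$ has no
cohomology in odd degrees.
\end{proof}

\end{document}
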